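\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathsf G}
\newcommand{\LL}{\mathsf L}
\newcommand{\II}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\title{A universal central limit theorem for the effective resistance\\ of random electric networks}
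\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary graph with i.i.d.\ resistances, and assume only that resistances and conductances are square integrable. We prove that the variance of the effective resistance is comparable to the sum of the influences of the edges, and that the fluctuations are Gaussian when every influence is small compared to the variance. The constants do not depend on the graph, and the moment exponent cannot be lowered. For elliptic resistances, the condition on the influences is also necessary, and a bound of Lyapunov type holds. We then turn to Rossignol's conjecture that the resistance of a discretized domain is asymptotically Gaussian. It holds for $C^1$ domains with $C^1$ electrodes in every dimension, but it is false in general: for a polygon, it holds if and only if no electrode ends at a reentrant corner.
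\end{abstract}

\section{Introduction}

Take a connected graph with two terminals, and turn each edge $e$ into a resistor whose resistance $r(e)$ is drawn independently from a fixed law $\mu$. The \emph{effective resistance} between the terminals is
\[
\R=\min_\theta\sum_e r(e)\theta(e)^2,
\]
where $\theta$ runs over the unit flows from one terminal to the other. For resistors in series, $\R$ is a sum of independent variables, and for resistors in parallel so is $1/\R$. In both cases the classical limit theorems describe the fluctuations. On other graphs $\R$ is a nonlinear function of the resistances, and changing one of them can reroute the current everywhere. One would like to know how much of the classical theory survives.

Most of what is known concerns $\ZZ^d$ with \emph{elliptic} resistances, that is, resistances bounded away from $0$ and $\infty$. The law of large numbers belongs to stochastic homogenization \cite{Kozlov}. Variance estimates were obtained by Wehr \cite{Wehr}, Naddaf and Spencer \cite{NS}, Benjamini and Rossignol \cite{BR}, and Gloria and Otto \cite{GO}. Central limit theorems are due to Rossignol \cite{R} and Nolen \cite{Nolen} on the torus, and to Biskup, Salvi and Wolff \cite{BSW} for linear boundary data and small contrast. Gloria and Nolen \cite{GN} found the rate of convergence on the torus up to logarithms; see also \cite{DGO}.

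Rossignol \cite{R} also began the study of general graphs. Define the \emph{influence} of an edge, and the largest relative influence, by
\[
I(e)=\Var\bigl(\EE[\R\mid r(e)]\bigr),\qquad \beta=\frac{\sup_e I(e)}{\Var(\R)} .
\]
He obtained a Gaussian approximation when $\beta$ is small, for elliptic resistances on graphs of bounded degree with \emph{homogeneous currents}. This last property asks that the current created by a dipole be localized near the dipole, uniformly in its position and in the resistances. Section 6 of \cite{R} raises two problems. The first is whether bounded degree and small influences are enough. The second is to treat the cube and, more generally, a discretized domain of $\RR^d$ with two electrodes on its boundary, for which a Gaussian limit is conjectured.

Our main result is that no assumption on the graph is needed, not even bounded degree, and that ellipticity is not needed either. Suppose that
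\begin{equation}\tag{H}\label{H}
\mu\text{ is not a Dirac mass},\qquad \EE\bigl[r(e)^2+r(e)^{-2}\bigr]<\infty .
\end{equation}
Theorem \ref{th:var} states that on every graph
\[
\sum_eI(e)\le\Var(\R)\le C(\mu)\sum_eI(e),
\]
and that $I(e)$ is comparable to the square of the mean power dissipated in $e$. Write $W=(\R-\EE\R)/\sqrt{\Var(\R)}$, let $\N$ be a standard Gaussian variable, and let $d_W$ be the Wasserstein distance. Theorem \ref{th:clt} states that
\[
d_W(W,\N)\le f_\mu(\beta),\qquad f_\mu(\beta)\xrightarrow[\beta\to0]{}0,
\]
for a function $f_\mu$ that depends on $\mu$ only. Neither exponent in \eqref{H} can be lowered. For elliptic $\mu$, Theorem \ref{th:ell} gives the Lyapunov bound
\[
d_W(W,\N)\le C(\mu)\,\frac{\sum_eI(e)^{3/2}}{\Var(\R)^{3/2}}\le C(\mu)\sqrt\beta ,
\]
and shows that along any sequence of networks, $W$ is asymptotically Gaussian \emph{if and only if} $\beta\to0$. Thus the theorems of Lindeberg, Feller and Lyapunov have counterparts on all electric networks.

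In Section \ref{sec:dom} we use this criterion to address the second problem. The conjecture holds for $C^1$ domains with $C^1$ electrodes and for the cube, in every dimension $d\ge2$. For $d\geq5$, it holds for any domain whose resistance has the usual order $n^{2-d}$. It fails in general. For a polygon discretized with mesh $1/n$, let $\alpha$ be the largest interior angle at an endpoint of an electrode. If $\alpha\le\pi$, the limit is Gaussian. If $\alpha>\pi$, the variance is of order $n^{-2\pi/\alpha}$ and no subsequence has a Gaussian limit. For instance, an L-shaped conductor with an electrode ending at the inner corner has variance of order $n^{-4/3}$, against $n^{-2}$ for the square.

Let us describe the main step and its relation to earlier work. Let $X_e$ be the power dissipated in $e$. The Efron--Stein inequality bounds the variance by $C\sum_e\EE[X_e^2]$, while the influences add up to about $\sum_e(\EE X_e)^2$. On $\ZZ^d$, comparing the two amounts to a moment bound on the gradient of the corrector. Such bounds were proved in \cite{GO,GNO1,MO} with the help of elliptic regularity; see \cite{GQ} for degenerate conductances. Here we use only that the transfer currents form an orthogonal projection. Its rows are square summable, a fact which Rossignol used to prove noise stability. Inserted in a logarithmic Sobolev inequality and \emph{summed over all edges}, the same fact gives the comparison on every graph. Logarithmic Sobolev inequalities were used for correctors and Green functions by Marahrens and Otto \cite{MO}, and the passage from entropy to first moments comes from Falik and Samorodnitsky \cite{FS}.

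The Gaussian approximation follows Chatterjee's form of Stein's method \cite{C08,C09}, as do \cite{Nolen,GN}. We integrate by parts a second time, as in \cite{NP}, and then use the operator norm of the projection. Section \ref{sec:dom} relies on the compactness method of Avellaneda and Lin \cite{AL} and on one published estimate for correctors. Regularity for random operators near corners and boundaries is studied, in the continuum, in \cite{JRS,BFJR}.

\section{Preliminaries}

\subsection{Effective resistance and minimal current}

We refer to \cite{LP} for electric networks. Graphs are connected and locally finite, and multiple edges are allowed. A set of vertices serves as a terminal by being identified to one vertex.

Suppose first that the edge set $\E$ is finite, and orient each edge. The unit flows form an affine subspace $\theta_0+\mathcal Z$ of $\RR^\E$ that does not contain $0$. The proofs of Theorems \ref{th:var}, \ref{th:clt} and \ref{th:ell} use nothing else, so they also apply to the resistance of the torus defined in \cite{R}. Let $i$ be the flow of minimal energy, and put
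\[
x_e=\sqrt{r(e)}\,i(e),\qquad X_e=x_e^2,\qquad\text{so that}\quad\R=\sum_eX_e .
\]
Let $P$ be the orthogonal projection of $\RR^\E$ onto $\sqrt r\,\mathcal Z$, and let $p_e=P_{ee}$. Minimality means that $Px=0$. Since $P$ is an orthogonal projection,
\begin{equation}\label{eq:rows}
\|P\|\le1,\qquad\sum_eP_{ef}^2=p_f\le1,\qquad\sum_{e\ne f}P_{ef}^2=p_f(1-p_f).
\end{equation}

\subsection{Changing one resistance}

For $s>0$, let $g(s)=\max(s,1/s)$, so that $g(ss')\le g(s)g(s')$. We write $r^{f\leftarrow s}$ for the configuration in which $r(f)$ is replaced by $s$. If $a$ is a configuration, $r^{f\leftarrow a}$ means $r^{f\leftarrow a(f)}$.

\begin{lemm}\label{lem:one}
Multiply $r(f)$ by $\rho>0$, mark the new quantities with a prime, and let $\tau=(\rho-1)/(1-p_f+\rho p_f)$. Then $\R'-\R=\tau X_f$ and $X_f/g(\rho)\le X'_f\le g(\rho)X_f$. For $e\ne f$,
\[
x'_e=x_e-\tau P_{ef}x_f,\qquad p'_e=p_e-\tau P_{ef}^2 .
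\]
Moreover, $1-1/g(\rho)\le|\tau|\le g(\rho)$ and $\tau^2p_f(1-p_f)\le g(\rho)$.
\end{lemm}

\begin{proof}
Let $U$ multiply the coordinate $f$ by $\sqrt\rho$. The Sherman--Morrison formula gives
\[
P'=U\bigl(P-\tau P\delta_f\delta_f^{T}P\bigr)U,\qquad x'=(1-P')Ux=U\bigl(x-\tau x_fP\delta_f\bigr).
\]
This yields the formulas for $e\neq f$, for $\R'=|x'|^2$, and $X'_f=\rho(1-p_f+\rho p_f)^{-2}X_f$. The inequalities hold because $1-p_f+\rho p_f$ lies between $1$ and $\rho$, and its square is at least $4\rho p_f(1-p_f)$.
\end{proof}

\subsection{The random setting}

The resistances are i.i.d.\ with law $\mu$, and \eqref{H} is always assumed. We write $g$ for $g(r(e))$ inside expectations, and set
\[
m_e=\EE X_e,\qquad\sigma^2=\Var(\R).
\]
Unless stated otherwise, the positive constants $c,C$ depend only on $\mu$, and $\asymp$ means equality up to such constants. We call $\mu$ \emph{elliptic} if it is supported in $[1/\Lambda,\Lambda]$ for some $\Lambda$. In a \emph{partly frozen network}, the edges of a subset $\E'$ have i.i.d.\ resistances in $[1/\Lambda,\Lambda]$, and the other edges have arbitrary deterministic positive resistances.

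On an infinite graph, $\R$ and $i$ are the limits of their values on wired finite graphs \cite[Chapter 9]{LP}. These resistances are bounded by the resistance of a fixed path, and $|i|\le1$. Hence $\R$ converges in $L^2$ and each $m_e$ converges. By Bessel's inequality, $(\sqrt{I(e)})_e$ converges in $\ell^2$. Theorems \ref{th:var}, \ref{th:clt} and \ref{th:ell} therefore extend from finite to infinite graphs, by a diagonal choice of finite graphs in the case of Theorem \ref{th:ell}(ii). In their proofs, $\E$ is finite.

We need two tools on a product space with independent coordinates $\omega=(\omega_e)$. Let $F=\sum_SF_S$ be the Walsh decomposition of $F\in L^2$, and let $\Delta_eF=\sum_{S\ni e}F_S$; see \cite[Section 3.1]{R}. Note that $I(e)=\|\R_{\{e\}}\|_2^2$. Let $a,b$ be independent copies of $\omega$, and put
\[
\nabla_eF(\omega)=F(\omega^{e\leftarrow a})-F(\omega^{e\leftarrow b}).
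\]
Let $\omega^s$ be obtained by keeping each coordinate of $\omega$ with probability $s$ and resampling it otherwise, independently of $a,b$. Then $\EE[\nabla_eF(\omega)\nabla_eG(\omega^s)]=2\sum_{S\ni e}s^{|S|-1}\EE[F_SG_S]$, so that
\begin{equation}\label{eq:cov}
\Cov(F,G)=\frac12\int_0^1\sum_e\EE\bigl[\nabla_eF(\omega)\,\nabla_eG(\omega^s)\bigr]\,ds .
\end{equation}
The second tool combines two known inequalities \cite{MO,FS}. Here $\osc_e$ denotes the oscillation in the coordinate $e$.

\begin{lemm}\label{lem:ent}
For every nonnegative $Y\in L^2$ with $\EE Y>0$,
\[
\EE\Bigl[Y^2\log_+\frac{Y}{\EE Y}\Bigr]\le(\EE Y)^2+4\sum_e\EE\bigl[(\osc_eY)^2\bigr].
\]
\end{lemm}

\begin{proof}
Let $\Ent(Y^2)=\EE[Y^2\log(Y^2/\|Y\|_2^2)]$. For a single coordinate, with $k=\sup Y$,
\[
\Ent(Y^2)\le\EE\bigl[Y^2\log(Y^2/k^2)-Y^2+k^2\bigr]\le k^{-2}\EE\bigl[(k^2-Y^2)^2\bigr]\le4(\osc Y)^2 .
\]
By subadditivity of entropy \cite[Chapter 4]{BLM}, $\Ent(Y^2)\le4\sum_e\EE[(\osc_eY)^2]$ in general. Jensen's inequality for the probability with density $Y^2/\|Y\|_2^2$ gives $\Ent(Y^2)\ge2\|Y\|_2^2\log(\|Y\|_2/\EE Y)$. Hence $\EE[Y^2\log(Y/\EE Y)]\le\Ent(Y^2)$. Finally, $y^2\log_-(y/m)\le m^2$ for all $y,m>0$.
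\end{proof}

\section{The Walsh decomposition}

The goal of this section is to show that the first level of the Walsh decomposition carries a fixed fraction of the variance.

\begin{theo}\label{th:var}
Assume \eqref{H}. On every network, $I(e)\asymp m_e^2$ for every edge $e$, and
\[
\sum_eI(e)\le\Var(\R)\le C\sum_eI(e).
\]
\end{theo}

\subsection{Sensitivity of the dissipated powers}

For a continuous function $Y$ of the resistances, define
\[
\LL_fY=\sup_s\frac{|Y(r^{f\leftarrow s})-Y(r^{f\leftarrow1})|}{g(s)} .
\]
The supremum is over $s>0$, or over $s\in[1/\Lambda,\Lambda]$ in a partly frozen network. Note that $\LL_fY$ does not depend on $r(f)$.

\begin{lemm}\label{lem:sens}
We have
\[
\sum_{e,f}\EE\bigl[(\LL_fX_e)^2\bigr]+\sum_f\EE\bigl[(\LL_f\R)^2\bigr]\le C\sum_e\EE[X_e^2].
\]
In a partly frozen network, $\sum_{e,f\in\E'}(\LL_fX_e^{3/2})^2\le C(\Lambda)\sum_{e\in\E'}X_e^3$.
\end{lemm}

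\begin{proof}
Put $H_{ff}=X_f$ and, for $e\ne f$,
\[
H_{ef}=|P_{ef}|\sqrt{X_eX_f}+\frac{P_{ef}^2}{p_f(1-p_f)}X_f,
\]
with $0/0=0$. By \eqref{eq:rows}, $\sum_{e,f}H_{ef}^2\le5\sum_eX_e^2$. By Lemma \ref{lem:one}, multiplying $r(f)$ by $\rho$ changes $X_e$ by at most $2g(\rho)H_{ef}$. Taking $\rho=s/r(f)$ and $\rho=1/r(f)$, we get $\LL_fX_e\le4g(r(f))H_{ef}$. Since $\LL_fX_e$ is independent of $r(f)$,
\[
\EE[g^{-2}]\;\EE\bigl[(\LL_fX_e)^2\bigr]\le16\,\EE[H_{ef}^2].
\]
The term with $\R$ is treated in the same way, because $\LL_f\R\le X_f(r^{f\leftarrow1})\le g(r(f))X_f$.

In a partly frozen network, Lemma \ref{lem:one} gives $\LL_fX_e^{3/2}\le C(\Lambda)(|P_{ef}|+\II_{e=f})(|x_e|+|x_f|)^3$ for $e,f\in\E'$. It remains to square, sum and use \eqref{eq:rows}.
\end{proof}

To separate the extreme resistances from the others, fix $M$ with $\PP(g\le M)>0$, and let $\eps_M=\EE[g^2\II_{g>M}]$. Let $\xi$ be an i.i.d.\ configuration with law $\mu$ conditioned on $\{g\le M\}$. Independently, let $\zeta$ be obtained from a $\mu$-distributed configuration by replacing every value in $[1/M,M]$ by a symbol $*$. We realize $r$ by setting $r(e)=\xi(e)$ if $\zeta(e)=*$, and $r(e)=\zeta(e)$ otherwise. Given $\zeta$, the network is partly frozen, with $\Lambda=M$.

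Replacing $\zeta(f)$ by $*$ changes a function $Y$ by at most $2g(\zeta(f))\II_{\zeta(f)\ne*}\LL_fY$. So the Efron--Stein inequality, applied conditionally on $\xi$, gives
\begin{equation}\label{eq:trunc}
\EE\bigl[(Y-\EE[Y\mid\xi])^2\bigr]\le4\eps_M\sum_f\EE\bigl[(\LL_fY)^2\bigr].
\end{equation}

\subsection{Comparison of moments}

\begin{prop}\label{prop:abs}
Let $(Y_e)$ be a finite family of nonnegative continuous functions of the resistances. Suppose that
\[
\mathcal S:=\sum_e\EE[Y_e^2]<\infty,\qquad\sum_{e,f}\EE\bigl[(\LL_fY_e)^2\bigr]\le K\mathcal S .
\]
Then there are a constant $C$ and a function $\eta$ tending to $0$ at infinity, both depending only on $K$ and $\mu$, such that for all $L>1$
\[
\sum_e\EE\bigl[(Y_e-L\,\EE Y_e)_+^2\bigr]\le\eta(L)\,\mathcal S,\qquad\mathcal S\le C\sum_e(\EE Y_e)^2 .
\]
In a partly frozen network, with $f$ running over $\E'$, they depend only on $K$ and $\Lambda$.
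\end{prop}

\begin{proof}
We may discard the indices with $\EE Y_e=0$. Let $\bar Y_e=\EE[Y_e\mid\xi]$. Its oscillation in $\xi(f)$ is at most $2M\,\EE[\LL_fY_e\mid\xi]$. Apply Lemma \ref{lem:ent} to each $\bar Y_e$ and sum over $e$:
\[
\sum_e\EE\Bigl[\bar Y_e^2\log_+\frac{\bar Y_e}{\EE Y_e}\Bigr]\le(1+16M^2K)\,\mathcal S .
\]
Now $(Y_e-L\,\EE Y_e)_+\le|Y_e-\bar Y_e|+\bar Y_e\II_{\bar Y_e>L\EE Y_e}$. Together with \eqref{eq:trunc}, this gives the first inequality with
\[
\eta(L)=\inf_M\Bigl\{8K\eps_M+\frac{2(1+16M^2K)}{\log L}\Bigr\},
\]
which tends to $0$ by \eqref{H}. Consequently $\mathcal S\le2L^2\sum_e(\EE Y_e)^2+2\eta(L)\mathcal S$, and we choose $L$ with $\eta(L)\le1/4$. In a partly frozen network, take $M=\Lambda$, so that $\eps_M=0$.
\end{proof}

Since $X_e\le\R\le\sum_fr(f)\theta_0(f)^2$, each $X_e$ is square integrable. By Lemma \ref{lem:sens}, the proposition applies to $Y_e=X_e$, and we obtain the key estimate
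\begin{equation}\label{eq:key}
\sum_e\EE[X_e^2]\le C\sum_em_e^2 .
\end{equation}
In a partly frozen network it also applies to $Y_e=X_e^{3/2}$, $e\in\E'$. By H\"older's inequality, $(\EE X_e^{3/2})^2\le m_e^{3/2}(\EE X_e^3)^{1/2}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:third}
\sum_{e\in\E'}\EE[X_e^3]\le C(\Lambda)\sum_{e\in\E'}m_e^3 .
\end{equation}

\subsection{The weight of the first level}

\begin{proof}[Proof of Theorem \ref{th:var}]
Let $m^1_e=\EE[X_e(r^{e\leftarrow1})]$ and $h(s)=\EE[\R(r^{e\leftarrow s})]$. Lemma \ref{lem:one} gives $\EE[1/g]\,m^1_e\le m_e\le\EE[g]\,m_e^1$. It also gives
\[
|h(s)-h(1)|\le g(s)m_e^1,\qquad h(s')-h(s)\ge\Bigl(1-\frac s{s'}\Bigr)\frac{m^1_e}{g(s)}\quad\text{for }s<s'.
\]
Since $I(e)=\Var(h(r(e)))$ and $\mu$ is not a Dirac mass, $I(e)\asymp m_e^2$. The inequality $\sum_eI(e)\le\sigma^2$ is Bessel's. In the other direction, the Efron--Stein inequality, Lemma \ref{lem:sens} and \eqref{eq:key} give
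\[
\sigma^2\le\EE[g^2]\sum_f\EE\bigl[(\LL_f\R)^2\bigr]\le C\sum_em_e^2.\qedhere
\]
\end{proof}

Since $\sum_em_e^2\asymp\sigma^2$, Proposition \ref{prop:abs} has the following consequence. For every $S\subset\E$ and $L>1$,
\begin{align}
\sum_{e\in S}\EE[X_e^2]&\le2L^2\sum_{e\in S}m_e^2+C\eta(L)\sigma^2,\label{eq:ui1}\\
\EE\Bigl[\max_{e\in S}X_e^2\Bigr]&\le2L^2\max_{e\in S}m_e^2+C\eta(L)\sigma^2.\label{eq:ui2}
\end{align}

\section{Central limit theorem}

Recall that $d_W(W,\N)$ is the supremum of $|\EE h(W)-\EE h(\N)|$ over $1$-Lipschitz functions $h$. The Kolmogorov distance is at most $2\sqrt{d_W(W,\N)}$.

\begin{theo}\label{th:clt}
Assume \eqref{H}. There is a function $f_\mu$, depending only on $\mu$ and tending to $0$ at $0$, such that $d_W(W,\N)\le f_\mu(\beta)$ on every network.
\end{theo}

\begin{theo}\label{th:ell}
Let $\mu$ be elliptic and not a Dirac mass.
\begin{enumerate}
\item[(i)] On every network, $d_W(W,\N)\le C\sigma^{-3}\sum_eI(e)^{3/2}\le C\sqrt\beta$.
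\item[(ii)] For any sequence of networks, $W_n$ converges in law to $\N$ if and only if $\beta_n\to0$.
\end{enumerate}
\end{theo}

\begin{rem}
The order $\sqrt\beta$ is attained by $n$ two-valued resistors in series. The exponents in \eqref{H} cannot be lowered. If $\EE[r^2]=\infty$, a single edge has infinite variance. If $\PP(1/r>t)=t^{-\gamma}$ for $t\ge1$, with $1<\gamma<2$, then $n$ resistors in parallel have $\beta\le1/n$, while their resistance has a non-Gaussian stable limit after an affine normalization.
\end{rem}

\subsection{The Lyapunov bound}

By Theorem \ref{th:var}, the next proposition contains Theorem \ref{th:ell}(i).

\begin{prop}\label{prop:stein}
In a partly frozen network with $\sigma>0$,
\[
d_W(W,\N)\le C(\Lambda)\,\sigma^{-3}\sum_{e\in\E'}m_e^3 .
\]
\end{prop}

In this subsection, all sums and all norms $\|\cdot\|_q$ of vectors are over $\E'$, and constants depend only on $\Lambda$. Fix two configurations $a,b$, which define $\nabla_e$. By Lemma \ref{lem:one},
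\[
\nabla_e\R(r)=\gamma_eX_e,
\]
where $\gamma_e$ is a function of $r(e),a(e),b(e),p_e$ that is bounded, and Lipschitz in $p_e$. For another configuration $r'$, let
\[
h_{ef}=\nabla_e\R(r^{f\leftarrow r'})-\nabla_e\R(r).
\]
Then $h_{ee}=0$. For $e\ne f$, with primes referring to $r^{f\leftarrow r'}$,
\begin{equation}\label{eq:h}
\begin{gathered}
h_{ef}=\gamma_e(X'_e-X_e)+(\gamma'_e-\gamma_e)X'_e,\\
x'_e=x_e-\tau_fP_{ef}x_f,\qquad|\gamma'_e-\gamma_e|\le CP_{ef}^2 .
\end{gathered}
\end{equation}
Here $\tau_f$ is bounded and does not depend on $e$. For a pair of configurations, define
\[
T(r,\tilde r)=\frac12\sum_e\nabla_e\R(r)\,\nabla_e\R(\tilde r).
\]

\begin{lemm}\label{lem:T}
Let $r,\tilde r,r',\tilde r'$ be configurations and $Y_e=X_e(r)+X_e(\tilde r)$. For every $w\in\RR^{\E'}$,
\[
\Bigl|\sum_fw_f\bigl[T(r^{f\leftarrow r'},\tilde r^{f\leftarrow\tilde r'})-T(r,\tilde r)\bigr]\Bigr|\le C\|w\|_3\|Y\|_3^2 .
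\]
\end{lemm}

\begin{proof}
Tildes refer to $\tilde r$ and $\tilde r'$. The matrix $\kappa_{ef}=P_{ef}^2+\tilde P_{ef}^2+\II_{e=f}$ is symmetric, with row sums at most $3$. By \eqref{eq:h}, for all $e$ and $f$,
\[
h_{ef}=-2\gamma_e\tau_fP_{ef}x_ex_f+O\bigl(\kappa_{ef}(Y_e+Y_f)\bigr),\qquad|h_{ef}|\le C\sqrt{\kappa_{ef}}\,(Y_e+Y_f),
\]
and likewise for $\tilde h$. The bracket in the statement equals
\[
\frac12\sum_e\bigl(h_{ef}\tilde\gamma_e\tilde X_e+\tilde h_{ef}\gamma_eX_e+h_{ef}\tilde h_{ef}\bigr).
\]
Since $\|P\|\le1$, the main part of $h$ contributes
\[
\Bigl|\sum_{e,f}(\gamma_e\tilde\gamma_ex_e\tilde X_e)\,P_{ef}\,(w_f\tau_fx_f)\Bigr|\le C\|Y^{3/2}\|_2\|wY^{1/2}\|_2\le C\|w\|_3\|Y\|_3^2 .
\]
The same holds for $\tilde h$. All other terms are bounded by $C\sum_{e,f}\kappa_{ef}|w_f|(Y_e^2+Y_f^2)$. By H\"older's inequality for the weights $\kappa_{ef}$, this is at most $C\|w\|_3\|Y\|_3^2$.
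\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stein}]
By Stein's lemma \cite[Chapter 2]{CGS}, it is enough to bound $\EE[W\varphi(W)-\varphi'(W)]$ when $|\varphi'|\le1$ and $\varphi'$ is $2$-Lipschitz. Write $\mathcal T=\sum_e\EE[X_e^3]$. Changing $r(e)$ moves $W$ by at most $CX_e/\sigma$, so
\[
\nabla_e[\varphi(W)]=\varphi'(W)\nabla_eW+O(X_e^2/\sigma^2).
\]
Formula \eqref{eq:cov} and H\"older's inequality give
\[
\EE[W\varphi(W)]=\frac1{\sigma^2}\int_0^1\EE\bigl[\varphi'(W)T(r,r^s)\bigr]ds+O\Bigl(\frac{\mathcal T}{\sigma^3}\Bigr),\qquad\int_0^1\EE\,T(r,r^s)\,ds=\sigma^2 .
\]

It remains to bound the covariance of $\varphi'(W)$ and $T(r,r^s)$ for fixed $s,a,b$. Both are functions of the independent pairs $\omega_f=(r(f),r^s(f))$, so we may apply \eqref{eq:cov} again, in this product space. It expresses the covariance as an average of $\frac12\sum_fw_f\nabla_fT(\omega)$, where $w_f$ is the increment of $\varphi'(W)$ in the coordinate $f$ at a noisy version of $\omega$. Thus $|w_f|\le CX_f(\hat r)/\sigma$, where $\hat r$ has the law of $r$ and does not depend on $f$. Each $\nabla_fT$ is the difference of two brackets as in Lemma \ref{lem:T}. By that lemma and H\"older's inequality, the covariance is $O(\mathcal T/\sigma)$.

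Hence $d_W(W,\N)\le C\mathcal T/\sigma^3$, and \eqref{eq:third} concludes the proof.
\end{proof}

\subsection{Square integrable resistances}

\begin{proof}[Proof of Theorem \ref{th:clt}]
By \eqref{eq:ui2}, $\EE[\max_eX_e^2]\le\delta(\beta)\sigma^2$, where $\delta(\beta)=C\inf_L(L^2\beta+\eta(L))$ tends to $0$ with $\beta$. Fix a large $M$, write $\R=\R(\xi,\zeta)$, and let $\zeta'$ be an independent copy of $\zeta$. By \eqref{eq:trunc}, Lemma \ref{lem:sens} and \eqref{eq:key},
\[
\EE\bigl[(\R(\xi,\zeta)-\R(\xi,\zeta'))^2\bigr]\le C\eps_M\sigma^2 .
\]
By Markov's inequality we can fix a value of $\zeta'$ such that the partly frozen network $(\xi,\zeta')$, with resistance $\R'$ and mean powers $m'_e$, satisfies
\[
\|\R-\R'\|_2^2\le C\eps_M\sigma^2,\qquad\sum_e(m'_e)^2\le C\sigma^2,\qquad\max_e(m'_e)^2\le4\delta(\beta)\sigma^2 .
\]
If $M$ is large enough in terms of $\mu$, then $\Var(\R')\ge\sigma^2/4$, and the standardized versions of $\R$ and $\R'$ are within $C\sqrt{\eps_M}$ in $L^2$. Proposition \ref{prop:stein}, applied to $\R'$, gives
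\[
d_W(W,\N)\le C\sqrt{\eps_M}+C(M,\mu)\sqrt{\delta(\beta)} .
\]
We define $f_\mu(\beta)$ as the infimum of the right-hand side over large $M$.
\end{proof}

On the torus $(\ZZ/n\ZZ)^d$, translation invariance gives $\beta\le n^{-d}$, so the central limit theorem of \cite{R} follows at once. Here is a criterion that needs no symmetry.

\begin{coro}\label{cor:det}
Assume \eqref{H}. Consider a finite graph, and let $R_0$ be its effective resistance when all resistances equal $1$. Then
\[
\sigma^2\ge cR_0^2/|\E|,\qquad\beta\le C|\E|\min(R_0^2,R_0^{-2}).
\]
\end{coro}

\begin{proof}
Use the current and the voltage of the unit network as test functions. This gives $\|\R(r^{e\leftarrow1})\|_2\le CR_0$ and $\EE[1/\R]\le C/R_0$. In particular $\sum_em_e=\EE\R\ge cR_0$, and the first claim follows from Theorem \ref{th:var} and the Cauchy--Schwarz inequality. The current through an edge is at most $1$, and the voltage across it is at most $\R$. Hence $X_e\le\min(1,\R^2)$ when $r(e)=1$, and $m_e\le C\min(1,R_0^2)$.
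\end{proof}

\subsection{Small influences are necessary}

\begin{proof}[Proof of Theorem \ref{th:ell}(ii)]
Sufficiency follows from (i). Suppose that $W_n\to\N$ in law while $\beta_n\ge\beta_0>0$ along a subsequence. We drop the index $n$, pass to further subsequences freely, and rescale $\theta_0$ so that $\sigma=1$. The plan is to split $W$ into a Gaussian part and an independent part whose upper tail is too light.

Number the edges so that $m_1\ge m_2\ge\cdots$, completing the sequence by zeros. Since $\sum_km_k^2\le C$, we may assume that each $m_k$ has a limit $\bar m_k$, and $\sum_k\bar m_k^2<\infty$. Choose $k_n\to\infty$ so slowly that $\sum_{k\le k_n}(m_k-\bar m_k)^2\to0$, and let $J=\{1,\dots,k_n\}$. Then $\max_{e\notin J}m_e\to0$. By \eqref{eq:ui1} and \eqref{eq:ui2}, there are positive numbers $\delta_K\to0$ such that, for each $K$,
\begin{equation}\label{eq:J}
\EE\Bigl[\max_{e\notin J}X_e^2\Bigr]\to0,\qquad\sum_{K<k\le k_n}\EE[X_k^2]\le\delta_K\quad\text{for large }n .
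\end{equation}
Let $F=\EE[W\mid r_J]$ and $G=\EE[W\mid r_{J^c}]$, which are independent. The most influential edge eventually lies in $J$, so we may assume that $\Var(F)\to v\ge\beta_0$.

\emph{Step 1: $W-F-G\to0$ in $L^2$.} This difference is the sum of the $W_S$ over the sets $S$ that meet both $J$ and $J^c$. Hence
\[
\|W-F-G\|_2^2\le\sum_{f\le K}\sum_{e\notin J}\|\Delta_e\Delta_fW\|_2^2+\sum_{K<f\le k_n}\|\Delta_fW\|_2^2 .
\]
The last sum is at most $C\delta_K$. Fix $f\le K$, and take independent copies $a,b,r'$ of $r$ in \eqref{eq:h}. Then $\|\Delta_e\Delta_fW\|_2^2\le\EE[h_{ef}^2]$. Writing $X_e'-X_e=(x'_e-x_e)(x'_e+x_e)$ and using \eqref{eq:rows}, we get
\[
\sum_{e\notin J}h_{ef}^2\le C(X_f+\bar X)\bar X,\qquad\bar X=\max_{e\notin J}(X_e+X'_e).
\]
Since $X'$ has the law of $X$, the expectation tends to $0$ by \eqref{eq:J}. Now let $K\to\infty$.

\emph{Step 2: $F$ has a Gaussian limit.} By Step 1, $\Var(G)\to1-v$. We claim that $G\to\sqrt{1-v}\,\N$ in law, which is clear if $v=1$. If $v<1$, use Markov's inequality to freeze $r_J$ at a value for which
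\[
\EE[(W-F-G)^2\mid r_J]\to0,\qquad\EE\Bigl[\max_{e\notin J}X_e^2\Bigm|r_J\Bigr]\to0,\qquad\EE\Bigl[\sum_eX_e^2\Bigm|r_J\Bigr]\le C .
\]
Proposition \ref{prop:stein}, applied to this partly frozen network, proves the claim. Since $F+G\to\N$ in law, characteristic functions show that $F\to\sqrt v\,\N$ in law.

\emph{Step 3: the upper tail of $F$.} By minimality, $\R(r)\le\R(r')+\sum_e(r(e)-r'(e))\,i_{r'}(e)^2$. Take $r=r'$ outside $J$ and integrate these common values. With $D_k=\EE[X_k\mid r_J]$, we obtain
\[
F(r)\le F(r')+\Lambda^2\sum_{k\in J}D_k(r')\II_{r(k)\ne r'(k)} .
\]
Fix $K$. There is a constant $C_K$ such that, for large $n$, the event
\[
\mathcal B=\Bigl\{F\le2,\quad\sum_{k\le K}D_k\le C_K,\quad\sum_{K<k\le k_n}D_k^2\le8\delta_K\Bigr\}
\]
has probability at least $1/2$. For $u>0$, let $\mathcal A=\{F\ge2+\Lambda^2C_K+u\}$. Talagrand's convex distance is
\[
d_T(r',\mathcal A)=\sup_{\|w\|_2\le1}\ \inf_{r\in\mathcal A}\ \sum_k|w_k|\II_{r(k)\ne r'(k)} ,
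\]
and it satisfies $\PP(\mathcal A)\PP(d_T(\cdot,\mathcal A)\ge y)\le e^{-y^2/4}$ \cite{Tal}. On $\mathcal B$ it is at least $u/(\Lambda^2\sqrt{8\delta_K})$. Therefore
\[
\PP\bigl(F\ge2+\Lambda^2C_K+u\bigr)\le2\exp\Bigl(-\frac{u^2}{32\Lambda^4\delta_K}\Bigr).
\]
Choose $K$ with $32\Lambda^4\delta_K<2v$. Letting $n\to\infty$ and then $u\to\infty$ contradicts Step 2.
\end{proof}

\section{CLT for the effective resistance of a domain}\label{sec:dom}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain, and let $A,Z$ be disjoint nonempty compact subsets of $\partial\Omega$. Let $\G_n$ be the subgraph of $\ZZ^d$ induced by $n\overline\Omega\cap\ZZ^d$. Let $A_n,Z_n$ be sets of vertices whose Hausdorff distances to $nA$ and $nZ$ stay bounded. We denote by $\R_n$ the resistance between $A_n$ and $Z_n$, for $n$ large. Components of $\G_n$ that do not meet both sets carry no current and are discarded. From now on, constants may also depend on these geometric data.

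\begin{theo}\label{th:dom}
Assume \eqref{H}, and in {\rm(ii)} and {\rm(iii)} assume also that $\mu$ is elliptic.
\begin{enumerate}
\item[(i)] Let $d\ge5$, and suppose that the resistance with unit resistors is $O(n^{2-d})$. Then $W_n\to\N$ in law.
\item[(ii)] Suppose that $\Omega$ is of class $C^1$ and that $A,Z$ are $(d-1)$-dimensional $C^1$ submanifolds with boundary of $\partial\Omega$. Then $W_n\to\N$ in law. The same holds between two opposite faces of the cube $\{0,\dots,n\}^d$, and in that case $\Var(\R_n)\asymp n^{4-3d}$.
\item[(iii)] Let $\Omega\subset\RR^2$ be a simple polygon, vertices of angle $\pi$ being allowed, and let $A,Z$ be unions of closed sides. Let $\alpha$ be the largest interior angle at a vertex where a side of $A\cup Z$ meets a side not in $A\cup Z$. If $\alpha\le\pi$, then $W_n\to\N$ in law. If $\alpha>\pi$, then $\Var(\R_n)\asymp n^{-2\pi/\alpha}$ and no subsequence of $(W_n)$ converges in law to $\N$.
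\end{enumerate}
\end{theo}

Part (i) follows from Theorem \ref{th:clt}, since Corollary \ref{cor:det} gives $\beta_n=O(n^{4-d})$. In the rest of the section, $\mu$ is elliptic. We shall see that if $\beta_n$ does not tend to $0$, then some local limit of the networks carries a nonconstant harmonic function with gradient in $\ell^4$. So we first study harmonic functions on the possible local limits.

\subsection{Harmonic functions on lattice cones}

Let $B_\ell$ be the Euclidean ball of radius $\ell$ around the origin. We consider closed cones $\K$ with a grounded part $\D\subset\partial\K$. A function $h\in H^1(\K\cap B_t)$ is \emph{harmonic} if its trace vanishes on $\D$ and $\int_\K\nabla h\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(B_t)$ vanishing on $\D$. By separation of variables, $h$ is then a sum of homogeneous harmonic functions, and
\begin{equation}\label{eq:sep}
\int_{\K\cap B_s}|\nabla h|^2=\sum_k\nu_k\,s^{d-2+2\lambda_k},\qquad\nu_k\ge0,
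\end{equation}
where $\lambda=\lambda_1\le\lambda_2\le\cdots$ are the positive degrees of homogeneity. We only need the following cones, for which $\lambda$ is classical.
\begin{enumerate}
\item[(a)] $\K$ is a half-space or a product of lines and half-lines, and $\D$ is empty or is one face. By reflection, $\lambda\ge1$.
\item[(b)] $\K$ is a half-space and $\D$ is a half-hyperplane. Then $\lambda=1/2$.
\item[(c)] $\K$ is a planar sector of angle $\alpha'<2\pi$. If $\D$ is empty or consists of both sides, $\lambda=\pi/\alpha'$. If $\D$ is one side, we call the sector \emph{mixed}; then $\lambda_k=(2k-1)\lambda$ with $\lambda=\pi/(2\alpha')$.
\end{enumerate}

After translating the lattice so that the apex is at the origin, a \emph{lattice version} of $(\K,\D)$ is a connected subgraph $\G$ with a set $\mathsf D$ of vertices such that, for some constant $C_0$:
\begin{itemize}
\item $\G$ lies within distance $C_0$ of $\K$, and contains all lattice edges in $\K$ at distance at least $C_0$ from $\partial\K$;
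\item two vertices at Euclidean distance $\ell$ are joined by a path of length at most $C_0\ell$;
\item $\mathsf D$ and $\D$ are both empty or are within Hausdorff distance $C_0$.
\end{itemize}
Consider the graph induced by the lattice points of one of the above cones, possibly without some points of $\partial\K$. Its infinite component has the first two properties, uniformly over translates. This is clear for products of lines and half-lines. In the other cases, every vertex reaches the bulk by a short inward segment in a coordinate direction, except near the apex of a sector, where only a bounded number of vertices are involved.

A function $u$ on $\G$ is \emph{harmonic in $B_\ell$} if it vanishes on $\mathsf D$ and satisfies the node law, for the conductances $c=1/r$, at the other vertices of $B_\ell$. Let $\En(\ell)$ be the sum of $|\nabla u|^2$ over the edges of $\G$ in $B_\ell$. Extend $u$ to the whole lattice by copying its value at a nearest vertex, and let $\bar u$ be the multilinear interpolation. For $\ell\ge C$, the three properties above give
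\begin{equation}\label{eq:interp}
\int_{\K\cap B_{\ell/2}}|\nabla\bar u|^2+\int_{\D\cap B_{\ell/2}}\bar u^2\le C\En(\ell).
\end{equation}
Suppose that $u$ is harmonic in $B_{4\ell}$. Testing the node law against $u-k$ times a squared cutoff gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\En(\ell)\le\frac C{\ell^2}\int_{\K\cap B_{3\ell}}(\bar u-k)^2+\frac C{\ell^2}\En(4\ell),
\end{equation}
where $k=0$ if $\D\neq\emptyset$, and $k$ is any constant otherwise.

We use the following known result \cite{GO,GNO1,GNO2}; see \cite[Section 3]{DGO} for this discrete form. Let $\nabla_j$ and $\nabla_j^-$ be the forward and backward differences, and let $c_j(y)$ be the conductance of the edge from $y$ in direction $j$. For i.i.d.\ elliptic conductances on $\ZZ^d$, there are a constant $\bar c>0$ and random fields $\phi_i$ and $\psi_{ijk}=-\psi_{ikj}$ such that
\begin{equation}\label{eq:corr}
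c_j(\delta_{ij}+\nabla_j\phi_i)=\bar c\,\delta_{ij}+\sum_k\nabla_k^-\psi_{ijk},
\end{equation}
and, for every $q<\infty$ and all $y,z\in\ZZ^d$,
\[
\|(\phi,\psi)(y)-(\phi,\psi)(z)\|_{L^q}\le C_q\log^{1/2}(2+|y-z|).
\]
Call a ball of radius $\ell$ \emph{good} if the oscillation of $(\phi,\psi)$ on it is at most $\ell^{1/8}$. By a union bound, for all $\eps,q>0$ and every point $z$,
\begin{equation}\label{eq:good}
\PP\bigl(\text{some ball of radius at least $\ell^\eps$ centered in $z+B_\ell$ is not good}\bigr)\le C_{\eps,q}\,\ell^{-q}.
\end{equation}
The next three statements are deterministic. Their constants depend on $\mu$, the cone and $C_0$.

\begin{lemm}\label{lem:weak}
Let $u$ be harmonic in a good ball $B_\ell$, $\ell\ge C$. Let $\zeta\in C^2_c(B_{1/2})$ vanish on $\D$, and set $\zeta_\ell=\zeta(\cdot/\ell)$. Then
\[
\Bigl|\int_\K\nabla\bar u\cdot\nabla\zeta_\ell\Bigr|\le C\|\zeta\|_{C^2}\,\ell^{d/2-5/4}\,\En(\ell)^{1/2}.
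\]
\end{lemm}

\begin{proof}
Let $\|\zeta\|_{C^2}=1$, and subtract constants so that $|\phi|,|\psi|\le\ell^{1/8}$ on $B_\ell$. Let $\II^\circ$ be the indicator of the points of $\K$ at distance at least $C_0+3$ from $\partial\K$. Put
\[
\tilde\zeta=\zeta_\ell\II_{\mathsf D^c}+\II^\circ\sum_i\phi_i\nabla_i\zeta_\ell,\qquad F_j=\sum_{i,k}\nabla_k^-\bigl(\II^\circ\psi_{ijk}\nabla_i\zeta_\ell\bigr).
\]
Since $\tilde\zeta$ vanishes on $\mathsf D$, the flow $c\nabla\tilde\zeta$ is orthogonal to $\nabla u$. So is $F$, which is supported on $\G$ and has zero divergence by skew-symmetry. By \eqref{eq:corr},
\[
c\nabla\tilde\zeta-\bar c\,\nabla\zeta_\ell-F=O(\ell^{1/8-2})
\]
away from $\partial\K$. On the $O(\ell^{d-1})$ edges within bounded distance of $\partial\K$, the left side is $O(\ell^{1/8-1})$; here we use $\zeta_\ell=O(1/\ell)$ on $\mathsf D$. The Cauchy--Schwarz inequality gives the claimed bound for the sum of $\nabla u\,\nabla\zeta_\ell$ over the edges of $\G$.

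In a bulk cell, each partial derivative of $\bar u$ is an average of the differences along the parallel edges, and $\nabla\zeta_\ell$ varies by $O(\ell^{-2})$. Treating the boundary cells as before, we see that the sum and the integral differ by $O(\ell^{d/2-3/2}\En(\ell)^{1/2})$.
\end{proof}

\begin{lemm}\label{lem:comp}
Let $u_j$ be harmonic in good balls $B_{\ell_j}$, $\ell_j\to\infty$, on lattice versions of the same cone with the same $C_0$. Suppose that $\En_j(\ell_j)\le1$. Let $h_j=\ell_j^{d/2-1}\bar u_j(\ell_j\,\cdot)$, minus its mean on $\K\cap B_{1/2}$ if $\D=\emptyset$. Along a subsequence, $h_j$ converges weakly in $H^1(\K\cap B_{1/2})$ to a harmonic function $h$ of energy at most $C$. Moreover, for $t\le1/8$,
\[
\limsup_j\En_j(t\ell_j)\le C\int_{\K\cap B_{3t}}|\nabla h|^2 .
\]
\end{lemm}

\begin{proof}
By \eqref{eq:interp} and Poincar\'e's inequality, $(h_j)$ is bounded in $H^1$ and its trace on $\D$ tends to $0$ in $L^2$. Any weak limit is harmonic by Lemma \ref{lem:weak}. The convergence is strong in $L^2$, so the last claim follows from \eqref{eq:cacc} and Poincar\'e's inequality for $h$.
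\end{proof}

In a mixed sector we also need to follow the coefficient of the most singular mode. Use polar coordinates $(\varrho,\vartheta)$ with $\D=\{\vartheta=0\}$, and let $w=\varrho^{-\lambda}\sin\lambda\vartheta$. Fix a radial $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and let $\chi_s=\chi(\cdot/s)$. Define
\[
\Phi(s)=\int_\K(\bar u\nabla w-w\nabla\bar u)\cdot\nabla\chi_s,\qquad N(s)=s^{-\lambda}\En(s)^{1/2}.
\]
By \eqref{eq:interp} and Poincar\'e's inequality, $|\Phi(s)|\le CN(s)$. If $\bar u$ is replaced by a harmonic function $h=\sum_kb_k\varrho^{\lambda_k}\sin\lambda_k\vartheta$, the integral equals $\frac\pi2b_1$.

\begin{prop}\label{prop:decay}
For every $\eps>0$ there are $C$ and $\ell_0$ with the following property. Let $\ell_0\le\ell\le\ell'$, let $u$ be harmonic in $B_{\ell'}$, and suppose that $B_s$ is good for all $s\in[\ell,\ell']$. Then
\begin{equation}\label{eq:decay}
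\En(\ell)\le C(\ell/\ell')^{d-2+2\lambda-\eps}\,\En(\ell').
\end{equation}
In a mixed sector this holds with $\eps=0$, and moreover
\begin{equation}\label{eq:lower}
CN(\ell)\ge|\Phi(\ell')|-C\ell^{-1/4}N(\ell').
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:sep}, the limit superior in Lemma \ref{lem:comp} is at most $Ct^{d-2+2\lambda}$. Fix $t$ with $Ct^\eps\le1/2$. Arguing by contradiction, we get $\En(ts)\le t^{d-2+2\lambda-\eps}\En(s)$ whenever $B_s$ is good and $s$ is large. Iteration gives \eqref{eq:decay}.

Now consider a mixed sector. Let $s'\in[s/2,s]$ and $\hat\chi=\chi_s-\chi_{s'}$. Then
\[
\Phi(s)-\Phi(s')=\int_\K\nabla w\cdot\nabla(\hat\chi\bar u)-\int_\K\nabla\bar u\cdot\nabla(\hat\chi w).
\]
The function $w$ is harmonic away from the apex and has zero normal derivative on the free side. So the first integral equals $\int_\D\hat\chi\bar u\,\partial_\nu w$, which is $O(s^{-1/2}N(s))$ by \eqref{eq:interp}. Lemma \ref{lem:weak}, applied to a smooth extension of $\hat\chi w$, bounds the second. Thus, if $B_s$ is good,
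\begin{equation}\label{eq:Phi}
|\Phi(s)-\Phi(s')|\le Cs^{-1/4}N(s).
\end{equation}

Next, take $\En_j(\ell_j)=1$ in Lemma \ref{lem:comp}, and let $b_1$ be the first coefficient of $h$. Since $\lambda_2=3\lambda$,
\[
\frac{\Phi_j(\ell_j)}{N_j(\ell_j)}\to\frac\pi2b_1,\qquad\limsup_j\frac{N_j(t\ell_j)}{N_j(\ell_j)}\le C(|b_1|+t^{2\lambda}).
\]
Fix $t$ with $Ct^{2\lambda}\le1/4$. By contradiction again, for large good balls,
\begin{equation}\label{eq:N}
N(ts)\le\tfrac12N(s)+C|\Phi(s)| .
\end{equation}

Let $N^*=\sup_{[\ell,\ell']}N$. Summing \eqref{eq:Phi} over dyadic scales gives $|\Phi(s)-\Phi(\ell')|\le C\ell^{-1/4}N^*$ on $[\ell,\ell']$. On $[t\ell',\ell']$ we have $N\le CN(\ell')$, because $\En$ is nondecreasing. Together with \eqref{eq:N}, this gives
\[
N^*\le\tfrac12N^*+CN(\ell')+C\ell^{-1/4}N^* .
\]
For $\ell_0$ large, we conclude that $N^*\le CN(\ell')$, which is \eqref{eq:decay} with $\eps=0$. Finally, \eqref{eq:lower} follows from $CN(\ell)\ge|\Phi(\ell)|$.
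\end{proof}

\begin{coro}\label{cor:liou}
Fix a lattice version of one of the cones {\rm(a)--(c)}, other than a mixed sector of angle larger than $\pi$. Almost surely, every function that is harmonic on all of $\G$ and has gradient in $\ell^4$ is constant.
\end{coro}

\begin{proof}
By \eqref{eq:good}, almost surely $B_s$ is good for all large $s$. If $\nabla u\in\ell^4$, the Cauchy--Schwarz inequality gives $\En(\ell')=o(\ell'^{\,d/2})$. In each of the cases considered, $d-2+2\lambda\ge d/2$. Equality holds only for the mixed sector of angle $\pi$, where we may take $\eps=0$. Letting $\ell'\to\infty$ in \eqref{eq:decay} gives $\En(\ell)=0$ for all large $\ell$.
\end{proof}

\subsection{The Gaussian cases}

Consider the situation of (ii), or that of (iii) with $\alpha\le\pi$. By Theorem \ref{th:clt}, it is enough to show that $\beta_n\to0$. Otherwise, by Theorem \ref{th:var}, there are deterministic edges $e_n$ with $m_{e_n}\ge c\sigma_n$ along a subsequence. Let $j_n=i/\sqrt{\sigma_n}$, extended by zero outside $\G_n$. By \eqref{eq:key},
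\[
\EE\sum_ej_n(e)^4\le C,\qquad\EE[j_n(e_n)^2]\ge c .
\]

Translate so that $e_n$ starts at the origin. Along a further subsequence, $\G_n$ and $A_n\cup Z_n$ converge locally, and $(r,j_n)$ converges in law to some $(r,j)$ in the product topology. The field $r$ is still i.i.d.\ with law $\mu$. Almost surely $j\in\ell^4$, and by uniform integrability $j\ne0$ with positive probability.

Since $A$ and $Z$ are at positive distance, at most one electrode is seen in the limit. Kirchhoff's laws pass to the limit. So on each component of the limiting graph, $rj$ is the gradient of a function that vanishes on the electrode and satisfies the node law elsewhere. On a finite component, this function is constant.

The translated pairs $(n\overline\Omega,n(A\cup Z))$ converge locally, along a subsequence, to a translate of one of our cones. It is of type (a) or (b) for a $C^1$ domain, of type (a) for the cube, and of type (a) or (c) for a polygon. It is never a mixed sector of angle larger than $\pi$. The infinite component of the limiting graph is a lattice version of this cone. By Corollary \ref{cor:liou}, $j=0$ almost surely, which is a contradiction. \qed

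\subsection{Reentrant corners}

Consider (iii) with $\alpha>\pi$, and let $\lambda_*=\pi/(2\alpha)<1/2$. Let $v$ be the voltage equal to $0$ on $A_n$ and to $1$ on $Z_n$. Its energy is bounded above, by comparison with a Lipschitz function. It is bounded below, since by \eqref{eq:interp} any weak limit of $\bar v(n\,\cdot)$ in $H^1(\Omega)$ has traces $0$ on $A$ and $1$ on $Z$. Thus $\R_n\asymp1$ and $X_e\asymp|\nabla v(e)|^2$ for all resistances. By Theorems \ref{th:var} and \ref{th:ell}(ii), it is enough to prove that
\begin{equation}\label{eq:goal}
\EE\sum_e|\nabla v(e)|^4\le Cn^{-4\lambda_*},\qquad\max_e\EE|\nabla v(e)|^2\ge cn^{-2\lambda_*}.
\end{equation}

Fix $\eps>0$ with $4\lambda_*+3\eps<2$. By \eqref{eq:good}, there is a random $\ell_*$, larger than a suitable constant and with all moments bounded uniformly in $n$, with the following property. For every vertex $p$ of the polygon and every $\ell\ge\ell_*$, all balls of radius at least $\ell^\eps$ centered in $np+B_{2\ell}$ are good.

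Let $\En_p(\ell)$ be the energy of $v$ in $np+B_\ell$. The exponent of the sector at $p$ is at least $\lambda_*$ if it is mixed, and larger than $1/2$ otherwise. Apply Proposition \ref{prop:decay} to $v$ or $1-v$, with $\ell'$ a small multiple of $n$. We get
\[
\En_p(\ell)\le C(\ell/n)^{2\lambda_*}\qquad\text{for all }\ell\ge\ell_*,
\]
the case $\ell\ge\ell'$ being trivial.

Let $e$ be an edge at distance $\ell\ge\ell_*$ from the nearest vertex $np$ of the polygon. Within distance $c\ell$ of $e$, the network is a lattice version of the plane or of a half-plane of type (a). Apply \eqref{eq:decay} around the boundary point nearest to $e$, down to the scale of the distance from $e$ to the boundary. Then apply it around $e$. In both steps, stop at the scale $\ell^\eps$. This gives
\[
|\nabla v(e)|^2\le C(\ell^\eps/\ell)^{2-\eps}\En_p(2\ell)\le C\ell^{-2+3\eps}\En_p(2\ell).
\]
Summing over dyadic annuli,
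\[
\sum_e|\nabla v(e)|^4\le C\sum_p\Bigl(\En_p(2\ell_*)^2+\sum_{\ell=2^k\ell_*,\ k\ge0}\ell^{-2+3\eps}\En_p(4\ell)^2\Bigr)\le C\ell_*^{4\lambda_*}n^{-4\lambda_*}.
\]
Taking expectations proves the first half of \eqref{eq:goal}.

For the second half, let $p$ be an endpoint of an electrode with angle $\alpha$, say $p\in A$. Define $\Phi$ and $N$ for $v$ around $np$. Choose a constant $\ell_1$ with $\PP(\ell_*\le\ell_1)\ge1/2$ for all $n$. We claim that $|\Phi(\ell')|\ge cn^{-\lambda_*}$ on this event, for large $n$.

Indeed, take any sequence of such environments with $n\to\infty$. Along a subsequence, $\bar v(n\,\cdot)$ converges weakly in $H^1(\Omega)$ to some $h\ge0$. By Lemma \ref{lem:weak}, $h$ is harmonic inside $\Omega$, and also in the mixed sector at $p$. Its traces show that it is not constant, so $h>0$ in $\Omega$. Its first coefficient $b_1$ at $p$ is therefore positive. Since $n^{\lambda_*}\Phi(\ell')\to\frac\pi2b_1$, the claim follows.

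As $N(\ell')\le Cn^{-\lambda_*}$, inequality \eqref{eq:lower} now gives $\En_p(\ell_2)\ge cn^{-2\lambda_*}$ on the same event, for a large constant $\ell_2\geq\ell_1$. The ball $np+B_{\ell_2}$ contains a bounded number of edges, and \eqref{eq:goal} is proved. \qed

\subsection{The variance on the cube}

The lower bound is given by Corollary \ref{cor:det}. Let $u$ be the voltage equal to $y_1$ on the faces $y_1=0$ and $y_1=n$. Its energy is $O(n^d)$, and $X_e\asymp n^{2-2d}|\nabla u(e)|^2$. By Theorem \ref{th:var}, it remains to show that $\EE\sum_e|\nabla u(e)|^4\le Cn^d$. Since $|\nabla u|\le n$, we may by \eqref{eq:good} assume that all balls of radius at least $n^\eps$ centered in the cube are good.

Fix an edge. Consider its distance to the nearer face in each coordinate direction, and order these distances as $\delta_1\le\dots\le\delta_d$. Put $\delta_0=0$ and $\delta_{d+1}=n$. Between the scales $C\delta_k$ and $\delta_{k+1}/C$, the cube coincides with a product of $k$ half-lines and $d-k$ lines. Applying \eqref{eq:decay} on each of these ranges, down to the scale $n^\eps$, gives $\max|\nabla u|^2\le Cn^{(d+1)\eps}$.

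As in the proof of Lemma \ref{lem:weak}, put $\tilde\zeta=y_1+\II^\circ\phi_1$ and $F_j=\sum_k\nabla_k^-(\II^\circ\psi_{1jk})$, where $\II^\circ$ now refers to the cube. By \eqref{eq:corr}, the flow $c\nabla\tilde\zeta-\bar c\,\nabla y_1-F$ vanishes except on $O(n^{d-1})$ edges, where it is $O(n^{1/8})$. The function $u-\tilde\zeta$ vanishes on both electrodes, so its gradient is orthogonal to $c\nabla u$, to $\nabla y_1$ and to $F$. Hence $\sum|\nabla(u-\tilde\zeta)|^2\le Cn^{d-3/4}$. Separating the edges where $|\nabla u|\le2|\nabla\tilde\zeta|$ from the others, we find
\[
\sum|\nabla u|^4\le16\sum|\nabla\tilde\zeta|^4+Cn^{d-3/4}\max|\nabla u|^2\le C\sum\bigl(1+|\nabla\phi_1|^4\bigr)+Cn^d,
\]
provided $(d+1)\eps\le3/4$. Since $\EE|\nabla\phi_1|^4\le C$, this completes the proof of Theorem \ref{th:dom}. \qed

\section{Perspectives}

Several questions remain open. First, our proof that small influences are necessary uses ellipticity, notably in the tail estimate of Step 3. We do not know whether Theorem \ref{th:ell}(ii) holds under \eqref{H} alone. It is also natural to ask whether the Lyapunov bound holds on every graph in Kolmogorov distance, assuming only third moments of $r$ and $1/r$.

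Second, Section \ref{sec:dom} suggests that a boundary point of exponent $\lambda$ destroys the Gaussian limit exactly when $\lambda<1-d/4$. We have proved this only for polygons. In dimension $3$, it predicts a non-Gaussian limit for a cube with a thin triangular electrode on one face. In the borderline case of a smooth planar domain with electrodes that have endpoints, we have shown that the limit is Gaussian, and we expect the variance to be of order $n^{-2}\log n$.

\end{document}
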